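\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newlist{enumlist}{enumerate}{1}
\setlist[enumlist]{label=\arabic*.,leftmargin=3.5ex,topsep=0.5ex,itemsep=0.5ex}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
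\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\Large\bf Borel fields of automorphism groups of von Neumann algebras:\vspace{1ex}\\ a proof without rigidity theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Vaes and Wouters proved that the automorphism groups of a Borel field of von Neumann algebras always form a measured field of Polish groups, but not always a Borel field. Their counterexample depends on the theorem that isomorphism of II$_1$ factors is not Borel, and hence on Popa's deformation/rigidity theory. We give a short proof of both statements from textbook material. To every tree we attach an explicit injective von Neumann algebra with a central projection. A parity argument shows that some automorphism moves this projection if and only if the tree has an infinite branch.
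\end{abstract}

\section{Introduction}

When one works with a field $M = (M^x)_{x \in X}$ of von Neumann algebras, one often has to choose automorphisms of $M^x$ that depend measurably on $x$. Building on the Borel fields of Polish groups of \cite{Sut85}, Vaes and Wouters determined in \cite[Proposition 9.1]{VW24} how far this is possible. The disjoint union $\Aut M$ of the groups $\Aut M^x$ is canonically a standard Borel space with Borel group operations. It has a dense sequence of Borel sections once a null set is removed from $X$. It may have no such sequence over all of $X$.

The last assertion is the difficult one. In \cite{VW24}, it is deduced from the theorem of Sasyk and T\"ornquist \cite{ST09} that isomorphism of II$_1$ factors is not a Borel relation. That theorem combines Popa's strong rigidity theorem for Bernoulli crossed products \cite{Pop06}, a modification of Mekler's coding of graphs by groups \cite{Mek81}, and the Friedman--Stanley theorem on abelian $p$-groups \cite{FS89}. The other routes that we know of are no lighter. One of them, indicated in \cite[Section 5]{ST09}, uses rigidity of amalgamated free products. Another combines Krieger's classification theorem, as in \cite[Section 4]{ST09}, with the main result of \cite{FRW11}.

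In this paper we prove all of \cite[Proposition 9.1]{VW24}, stated below as Theorem \ref{thm.main}, without any rigidity or classification theorem and without using any result of \cite{VW24}. Beyond basic facts, the counterexample needs three classical results: the uniqueness of the central decomposition, Connes' cocycle theorem, and the fact that the trees with an infinite branch do not form a Borel set.

The simplification comes from allowing a diffuse center. The factors in our central decompositions only have to remember a countable set of real numbers, and Connes' $T$-invariant does so by a computation of a few lines. We index these factors by the subsets of a tree. We arrange that two subsets can give isomorphic factors only if their symmetric difference contains a child of each of its elements. An automorphism that changes whether the root belongs to the subset then exhibits an infinite branch. Conversely, taking the symmetric difference with an infinite branch gives such an automorphism.

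In Section \ref{sec.fields}, we recall the definitions and prove two lemmas on Borel fields. In Section \ref{sec.aut}, we state the theorem and prove its positive assertions. This part follows the outline of \cite{VW24}. It is shortened by Borel graph arguments, and by using nearest points in $\ell^2$ in place of the selection theorem for Borel sets with $\sigma$-compact sections. Section \ref{sec.example} contains the counterexample, which is the new part of the paper.

Several ideas in Section \ref{sec.example} come from earlier work. Testing a dense sequence of sections against a decomposition into two direct summands is taken from \cite{VW24}. Our parity condition is an analogue modulo $2$ of the linear relation between a node and its children in the Banach space example presented in \cite[Proposition 5.6]{VW24}. Factors with a prescribed $T$-invariant go back to \cite{Con73}, and this invariant was used in \cite{ST10} to prove that Araki--Woods factors are not classifiable by countable structures. Finally, giving up factoriality has a precedent in ergodic theory. Hjorth \cite{Hjo01} used nonergodic transformations to show that conjugacy of measure preserving transformations is not Borel, before the ergodic case was settled in \cite{FRW11}.

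\section{Borel fields of von Neumann algebras}\label{sec.fields}

We write $\N = \{1,2,\ldots\}$. All von Neumann algebras have separable predual, and $\ball V$ is the closed unit ball of $V$. We use two basic facts about maps between standard Borel spaces: a map with a Borel graph is Borel, and an injective Borel map has Borel range \cite[14.12 and 15.2]{Kec95}.

Let $X$ be a standard Borel space. We identify a family $V = (V_x)_{x \in X}$ with its disjoint union, with projection $\pi : V \to X$, and we write $V \times_\pi W$ for the set of pairs lying over the same point of $X$. A sequence of sections $X \to V$ is \emph{dense} if its values at $x$ are dense in $V_x$ for every $x$. When a section appears in a formula together with elements lying over $x$, it is understood to be evaluated at $x$.

\begin{definition}[{\cite{VW24}}]\label{def.fields}
In points 1 and 2, $V$ carries a standard Borel structure for which $\pi$ is Borel and for which there is a dense sequence of Borel sections.
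\begin{enumlist}
\item A family $V$ of Polish groups is a \emph{Borel field} if the unit section, the product and the inverse are Borel, and if some Borel function on $V \times_\pi V$ restricts to a compatible complete metric on every $V_x$.
\item A family $V$ of separable Banach spaces is a \emph{Borel field} if the norm, the sum and the scalar multiplication are Borel.
\item Let $M = (M^x)_{x \in X}$ be a family of von Neumann algebras whose preduals form a Borel field $M_*$ of Banach spaces. Give $M$ the $\sigma$-algebra generated by $\pi$ and the functions $a \mapsto \om(a)$, where $\om$ runs through the Borel sections of $M_*$. Then $M$ is a \emph{Borel field} if the unit section, the product and the adjoint are measurable.
\end{enumlist}
\end{definition}

The next two lemmas are known, see \cite{Eff65} and \cite[Propositions 5.4, 8.4 and 8.8]{VW24}. We give direct proofs. The first uses the familiar device of selecting a point of a convex set by minimizing a distance.

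\begin{lemma}\label{lem.dual}
Assume that $M_*$ is a Borel field of Banach spaces, with a dense sequence of Borel sections $\om_n$.
\begin{enumlist}
\item The pairing $M_* \times_\pi M \to \C$ is measurable, and the $\sigma$-algebra of $M$ is generated by $\pi$ and the functions $a \mapsto \om_n(a)$.
\item $M$ is a standard Borel space, and $\ball M$ has a weak$^*$ dense sequence of Borel sections.
\end{enumlist}
\end{lemma}
\begin{proof}
1.\ Let $\cB$ be the $\sigma$-algebra generated by $\pi$ and the functions $a \mapsto \om_n(a)$. For $\om \in M_*$, let $n(\om,r)$ be the least $n$ with $\|\om - \om_n\| < 1/r$. Since $\om(a) = \lim_r \om_{n(\om,r)}(a)$, the pairing is measurable when $M$ carries $\cB$. In particular, $a \mapsto \om(a)$ is $\cB$-measurable for every Borel section $\om$.

2.\ Put $\eta_n = 2^{-n}(1+\|\om_n\|)^{-1}\om_n$ and $j(a) = (\eta_n(a))_n \in \ell^2$. By 1, the map $(\pi,j)$ identifies the measurable space $M$ with a subset of $X \times \ell^2$. Also, $j$ is a homeomorphism of $\ball M^x$, with the weak$^*$ topology, onto a norm compact convex set $C_x \subset \ell^2$. The support function
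\[
h(x,\xi) = \max_{z \in C_x} \re \langle z,\xi \rangle = \Bigl\| \sum_n \overline{\xi_n} \, \eta_n(x) \Bigr\|
\]
is Borel on $X \times \ell^2$ and continuous in $\xi$. Fix a countable dense set $Q \subset \ell^2$. By the Hahn--Banach theorem, $z \in C_x$ if and only if $\re \langle z,\xi \rangle \leq h(x,\xi)$ for all $\xi \in Q$. So the image of $\ball M$ in $X \times \ell^2$ is Borel. The image of $M$ is a countable union of dilates of this set, so that $M$ is standard.

For $\xi \in Q$, the point $z = z_\xi(x)$ of $C_x$ nearest to $\xi$ is characterized by
\[
z \in C_x \quad\text{and}\quad \re \langle z , \xi - z \rangle = h(x,\xi - z) \; .
\]
So $z_\xi$ has a Borel graph. The points $z_\xi(x)$, $\xi \in Q$, are dense in $C_x$, and their preimages under $j$ are the required sections.
\end{proof}

For a separable Hilbert space $K$, the normal functionals generate a standard Borel structure on $B(K)$. Using matrix coefficients, one sees that the norm and the $*$-algebra operations are Borel.

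\begin{lemma}\label{lem.generated}
Let $M^x \subset B(K)$ be the von Neumann algebra generated by the values at $x$ of countably many Borel maps $X \to B(K)$. Then $M$ is a Borel subset of $X \times B(K)$, and $M$ is a Borel field of von Neumann algebras whose Borel structure is the induced one.
\end{lemma}
\begin{proof}
Enumerate as $c_k$ the $*$-polynomials over $\Q + i\Q$ in the given maps, and put $b_k = c_k / \max\{1,\|c_k\|\}$. By Kaplansky's density theorem, the $b_k(x)$ are weak$^*$ dense in $\ball M^x$. So $\om \mapsto (\om(b_k(x)))_k$ is a linear isometry of $M^x_*$ into $\ell^\infty$. Take a dense sequence $\kappa_n$ in $B(K)_*$. Its restrictions to $M^x$ are dense in $M^x_*$, so that $M_*$ is identified with the Borel set
\[
\bigl\{ (x,z) \in X \times \C^\N \bigm| \inf_n \sup_k |z_k - \kappa_n(b_k(x))| = 0 \bigr\} \; .
\]
With the coordinatewise operations and the supremum norm, this is a Borel field of Banach spaces, in which the restrictions of the $\kappa_n$ form a dense sequence of Borel sections. By Lemma \ref{lem.dual}, the $\sigma$-algebra of $M$ is standard and equals the one induced from $X \times B(K)$. Both conclusions follow.
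\end{proof}

Such a field thus satisfies both the abstract and the concrete definition of \cite[Section 8]{VW24}.

\section{Borel and measured fields of automorphism groups}\label{sec.aut}

The automorphism group of a von Neumann algebra carries its usual Polish topology of pointwise norm convergence on the predual.

\begin{theorem}[{\cite[Proposition 9.1]{VW24}}]\label{thm.main}
For a Borel field $M = (M^x)_{x \in X}$ of von Neumann algebras, write $\Aut M = (\Aut M^x)_{x \in X}$.
\begin{enumlist}
\item Exactly one standard Borel structure on $\Aut M$ makes both $\pi : \Aut M \to X$ and the evaluation $\Aut M \times_\pi M \to M$ Borel.
\item For this structure, composition and inversion are Borel.
\item If $\mu$ is a $\sigma$-finite measure on $X$, then $(\Aut M^x)_{x \in X_0}$ is a Borel field of Polish groups for some conull Borel set $X_0 \subset X$.
\item There is a Borel field $M$ for which $\Aut M$ has no dense sequence of Borel sections, and hence is not a Borel field of Polish groups.
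\end{enumlist}
\end{theorem}

Point 4 is proved in Section \ref{sec.example}. For point 3, we use the Jankov--von Neumann theorem \cite[18.1 and 21.10]{Kec95}: if $\pi : U \to X$ is a Borel map between standard Borel spaces, then $\pi(U)$ is $\mu$-measurable and $\pi$ has a $\mu$-measurable right inverse $\pi(U) \to U$.

\begin{proof}[Proof of points 1, 2 and 3]
Fix a dense sequence of Borel sections $\om_n$ of $M_*$. By Lemma \ref{lem.dual}, also fix a weak$^*$ dense sequence of Borel sections $a_k$ of $\ball M$.

1.\ Let $Z \subset X \times (M_*)^\N$ be the Borel set of all $(x,(\psi_n)_n)$ such that $\psi_n \in M^x_*$ for all $n$ and
\[
\Bigl\| \sum_n c_n \psi_n \Bigr\| = \Bigl\| \sum_n c_n \om_n(x) \Bigr\| \quad\text{and}\quad \inf_n \|\psi_n - \om_m(x)\| = 0
\]
for all finitely supported sequences $(c_n)$ in $\Q + i\Q$ and all $m \in \N$. These conditions say that $\om_n(x) \mapsto \psi_n$ extends to a surjective linear isometry of $M^x_*$. We identify a point of $Z$ with the adjoint $\al : M^x \to M^x$ of this isometry. Since $\om_n(\al(a)) = \psi_n(a)$, the evaluation $Z \times_\pi M \to M$ is Borel by Lemma \ref{lem.dual}. Because $\al$ is weak$^*$ continuous and the product is separately weak$^*$ continuous, $\al$ is an automorphism if and only if
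\[
\al(a_k^*) = \al(a_k)^* \quad\text{and}\quad \al(a_k a_l) = \al(a_k)\al(a_l) \quad\text{for all $k,l \in \N$.}
\]
So $\Aut M$ is a Borel subset of $Z$, which proves existence.

Given two structures as in the statement, the identity map between them has the Borel graph $\{(\al,\be) \mid \pi(\al) = \pi(\be) \text{ and } \al(a_k) = \be(a_k) \text{ for all } k\}$. So the two structures coincide.

2.\ The graphs of composition and inversion are defined by the Borel conditions $\gamma(a_k) = \al(\be(a_k))$ for all $k$, and $\al(\be(a_k)) = a_k$ for all $k$. The unit section $x \mapsto (x,(\om_n(x))_n)$ is Borel as well.

3.\ Put $d_0(\al,\be) = \sum_n 2^{-n} \min\{1,\|\om_n \circ \al - \om_n \circ \be\|\}$. Then $d_0(\al,\be) + d_0(\al^{-1},\be^{-1})$ is a Borel function that restricts to a compatible metric on every $\Aut M^x$. This metric is complete. Indeed, a Cauchy sequence and its sequence of inverses converge on the predual, and their limits are mutually inverse unital completely positive maps, hence automorphisms.

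For $r \in \N$ and $m \in \N^r$, consider the Borel set
\[
U_m = \{\al \in \Aut M \mid \|\om_n \circ \al - \om_{m_n}\| < 1/r \;\text{ for } n = 1,\ldots,r\} \; .
\]
Choose a $\mu$-measurable section $\al_m$ with $\al_m(x) \in U_m$ for $x \in \pi(U_m)$ and $\al_m(x) = \id$ elsewhere. These countably many sections are Borel on a common conull Borel set $X_0$. They are dense: given $\al \in \Aut M^x$ and $r \in \N$, we have $\al \in U_m$ for some $m \in \N^r$, and then $\|\om_n \circ \al - \om_n \circ \al_m(x)\| < 2/r$ for all $n \leq r$.
\end{proof}

\section{Trees and direct integrals: a counterexample}\label{sec.example}

Let $\cS$ be the set of finite sequences in $\N$. The empty sequence is the \emph{root}, and the \emph{children} of $s \in \cS$ are the sequences $sk$ with $k \in \N$. A \emph{tree} is a nonempty subset of $\cS$ that is closed under taking initial segments. An \emph{infinite branch} is the set of all finite initial segments, including the root, of an element of $\N^\N$. From now on, $X \subset \{0,1\}^\cS$ is the compact space of trees. The trees that contain an infinite branch form a non Borel subset of $X$ \cite[27.1]{Kec95}.

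\begin{proposition}\label{prop.example}
There exist a Borel field $(M^x)_{x \in X}$ of von Neumann algebras and a Borel section $p$ of central projections such that, for every tree $x$, the following are equivalent.
\begin{enumlist}
\item The tree $x$ contains an infinite branch.
\item Some $\al \in \Aut M^x$ satisfies $\al(p) = 1-p$.
\item Some $\al \in \Aut M^x$ satisfies $\al(p) \neq p$.
\end{enumlist}
\end{proposition}

\begin{proof}[Proof of point 4 of Theorem \ref{thm.main}]
Take $M$ and $p$ as in Proposition \ref{prop.example}, and suppose that $\al_n$ is a dense sequence of Borel sections of $\Aut M$. The automorphisms that move $p$ form an open subset of $\Aut M^x$. So the set of trees with an infinite branch equals the Borel set $\bigcup_n \{x \in X \mid \al_n(x)(p) \neq p\}$, a contradiction.
\end{proof}

To prove Proposition \ref{prop.example}, we need two classical lemmas, whose short proofs we include. The first is a weak form of the result of \cite{vN28}.

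\begin{lemma}\label{lem.independent}
Every standard Borel space $Y$ admits a Borel map $f : Y \to \R$ such that the family $(f(y))_{y \in Y}$ is linearly independent over $\Q$.
\end{lemma}
\begin{proof}
We may assume that $Y \subset [1,2)$. Put $f(y) = \sum_{k \geq 1} 1/\lfloor 2^k y \rfloor!$. The integer $\lfloor 2^k y \rfloor$ lies in $[2^k,2^{k+1})$, and two distinct values of $y$ give distinct integers for all large $k$. So a nontrivial integer combination of the $f(y)$ has the form $\sum_n c_n/n!$, where the $c_n$ are bounded integers and infinitely many are nonzero. If this sum were zero, the numbers $n! \sum_{m > n} c_m/m!$ would be integers of absolute value at most $n^{-1}\sup_m |c_m|$. They would vanish for all large $n$, and then so would $c_n$.
\end{proof}

For a von Neumann algebra $N$ with a faithful normal state $\psi$, denote by $T(N)$ the set of $t \in \R$ for which the modular automorphism $\sigma^\psi_t$ is inner. By Connes' cocycle theorem \cite[Theorem VIII.3.3]{Tak03}, this set does not depend on $\psi$. It is therefore an isomorphism invariant of $N$.

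We fix the Araki--Woods factor
\[
(P,\vphi) = \bigotimes_{n \in \N} \bigl(M_3(\C),\Tr(\rho \,\cdot\,)\bigr) \quad\text{with}\quad \rho = \tfrac{1}{6}\operatorname{diag}(1,2,3) \; ,
\]
acting on its GNS space $H$, with modular operator $\Delta$ and modular group $\sigma_t = \Ad \Delta^{it} = \bigotimes_n \Ad \rho^{it}$. The second lemma goes back to \cite{Con73}.

\begin{lemma}\label{lem.T}
Let $\Lambda$ be a countable abelian group and $\chi : \Lambda \to \R$ an injective homomorphism. Let $N(\chi) = P \rtimes_{\sigma \circ \chi} \Lambda$ be the crossed product, generated on $H \ot \ell^2(\Lambda)$ by $P \ot 1$ and the unitaries $u_g = \Delta^{i\chi(g)} \ot \lambda_g$. Then $N(\chi)$ is a factor and $T(N(\chi)) = \chi(\Lambda)$.
\end{lemma}
\begin{proof}
We first claim that if $t \neq 0$ and $v \in P$ satisfies $vb = \sigma_t(b)v$ for all $b \in P$, then $v = 0$. Let $P_n \subset P$ be the product of the first $n$ tensor factors and put $w_n = (\rho^{it})^{\ot n} \in P_n$. Then $w_n^* v$ commutes with $P_n$. Since $\vphi$ is a product state, we get for $b \in P_m$ and $n \geq m$ that
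\[
|\vphi(bv)| = |\vphi(b w_n)| \, |\vphi(w_n^* v)| \leq \|b\| \, \|v\| \, |\Tr(\rho^{1+it})|^{n-m} \; .
\]
Because $\log 2/\log 3$ is irrational, $|\Tr(\rho^{1+it})| = |1 + 2 \cdot 2^{it} + 3 \cdot 3^{it}|/6 < 1$. So $\vphi(bv) = 0$ for all $b \in \bigcup_m P_m$, which proves the claim.

Let $E : N(\chi) \to P$ be the canonical conditional expectation. Assume that $t \in \R$ and $v \in N(\chi)$ satisfy $vb = \sigma_t(b)v$ for all $b \in P$. The Fourier coefficients $v_g = E(vu_g^*)$ then satisfy $v_g b = \sigma_{t-\chi(g)}(b) v_g$. By the claim,
\begin{equation}\label{eq.Fourier}
v_g = 0 \quad\text{unless}\quad \chi(g) = t \; .
\end{equation}
For $t = 0$, this shows that the center of $N(\chi)$ lies in the factor $P$, and so is trivial.

Since the action of $\Lambda$ preserves $\vphi$, the modular group of $\psi = \vphi \circ E$ is given by $\sigma^\psi_t(b u_g) = \sigma_t(b) u_g$, see \cite[Theorem X.1.17]{Tak03}. So $\sigma^\psi_{\chi(g)} = \Ad u_g$ is inner. Conversely, if $\sigma^\psi_t = \Ad v$, some Fourier coefficient of $v$ is nonzero, and \eqref{eq.Fourier} gives $t \in \chi(\Lambda)$.
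\end{proof}

We finally recall what we need from reduction theory, see \cite[Part II, Chapter 3]{Dix81} and \cite[Section IV.8]{Tak79}. Let $(\Omega,\nu)$ be a standard probability space and $L$ a separable Hilbert space. Let $(R_A)_{A \in \Omega}$ be factors on $L$, generated by the values of countably many bounded Borel maps $\Omega \to B(L)$. These maps and $L^\infty(\Omega)$ together generate the direct integral $R = \int^\oplus_\Omega R_A \, d\nu(A)$, whose center is $L^\infty(\Omega)$. The \emph{uniqueness of the central decomposition} says that for every $\al \in \Aut R$, there is a nonsingular automorphism $\Phi$ of $(\Omega,\nu)$ such that
\begin{equation}\label{eq.central}
\al(z) = z \circ \Phi \;\;\text{for all $z \in L^\infty(\Omega)$,} \quad\text{and}\quad R_{\Phi(A)} \cong R_A \;\;\text{for a.e.\ $A \in \Omega$.}
\end{equation}
For spatial $\al$, this is \cite[Theorem IV.8.23]{Tak79}, and every $\al$ becomes spatial when $L$ is replaced by $L \ot \ell^2$.

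\begin{proof}[Proof of Proposition \ref{prop.example}]
View $\Omega = (\Z/2\Z)^\cS$ as the group of all subsets of $\cS$, so that $+$ is the symmetric difference. Let $\nu$ be its Haar probability measure. For $s \in \cS$, let $B_s$ be the set consisting of $s$ and its children, and let $\cE_s$ be the countable group of finite subsets of $B_s$ of even cardinality.

Let $\Lambda$ be the free abelian group with basis $e_{s,F}$, where $s \in \cS$ and $F \in \cE_s$. Take $f : \cS \times \Omega \to \R$ as in Lemma \ref{lem.independent}. For $A \in \Omega$, define the homomorphism
\[
\chi_A : \Lambda \to \R : \chi_A(e_{s,F}) = f\bigl(s,(A \cap B_s) + F\bigr) \; .
\]
By linear independence, $\chi_A$ is injective, so that $N_A = N(\chi_A)$ is a factor. We have
\begin{equation}\label{eq.parity}
N_A \cong N_{A'} \quad\Longrightarrow\quad (A + A') \cap B_s \in \cE_s \;\;\text{for all $s \in \cS$.}
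\end{equation}
Indeed, if $N_A \cong N_{A'}$, Lemma \ref{lem.T} gives $f(s,A' \cap B_s) \in \chi_{A'}(\Lambda) = \chi_A(\Lambda)$. Linear independence then forces $A' \cap B_s = (A \cap B_s) + F$ for some $F \in \cE_s$.

For every tree $x$, define
\[
M^x = \int^\oplus_\Omega N_{A \cap x} \; d\nu(A) \; ,
\]
and let $p \in L^\infty(\Omega)$ be the indicator function of $\{A \in \Omega \mid A \text{ contains the root}\}$. The algebra $M^x$ acts on $K = L^2(\Omega \times \Lambda,H)$. It is generated by $L^\infty(\Omega)$ and $P$, which do not depend on $x$, and the unitaries $U^x_g$, $g \in \Lambda$, given by
\[
(U^x_g \xi)(A,h) = \Delta^{i\chi_{A \cap x}(g)} \, \xi(A,h-g) \; .
\]
Since $(x,A) \mapsto \chi_{A \cap x}(g)$ is Borel, the matrix coefficients of $U^x_g$ are Borel in $x$ by Fubini's theorem. By Lemma \ref{lem.generated}, $M$ is a Borel field and the constant section $p$ is Borel.

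1 $\Rightarrow$ 2. Let $D \subset x$ be an infinite branch. The set $D \cap B_s$ has two elements if $s \in D$ and is empty otherwise. So $\theta(e_{s,F}) = e_{s,F + (D \cap B_s)}$ defines an automorphism $\theta$ of $\Lambda$ with $\theta^2 = \id$. Because $(A + D) \cap x = (A \cap x) + D$, we have
\[
\chi_{(A+D) \cap x} = \chi_{A \cap x} \circ \theta \quad\text{for all $A \in \Omega$.}
\]
The self-adjoint unitary $W$ on $K$ given by $(W\xi)(A,h) = \xi(A+D,\theta(h))$ therefore satisfies $W U^x_g W = U^x_{\theta(g)}$. It commutes with $P$ and implements the translation by $D$ on $L^\infty(\Omega)$. So $\Ad W$ is an automorphism of $M^x$. Since $D$ contains the root, $WpW = 1-p$.

2 $\Rightarrow$ 3 is clear.

3 $\Rightarrow$ 1. Apply \eqref{eq.central} to an automorphism $\al$ with $\al(p) \neq p$. As $p \circ \Phi$ and $p$ differ on a set of positive measure, we find $A \in \Omega$ such that $N_{\Phi(A) \cap x} \cong N_{A \cap x}$ and exactly one of the sets $A$, $\Phi(A)$ contains the root. Then $D = (A + \Phi(A)) \cap x$ is a subset of $x$ that contains the root. By \eqref{eq.parity}, no $D \cap B_s$ is a singleton. So every $s \in D$ has a child in $D$. Starting at the root, we obtain an infinite branch of $x$.
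\end{proof}

\begin{remark}
The algebras $M^x = (L^\infty(\Omega) \mathbin{\overline{\otimes}} P) \rtimes \Lambda$ are injective, because $P$ is injective and $\Lambda$ is abelian. They are of type III, because every $T(N_A)$ is countable. By Proposition \ref{prop.example}, we have $pM^x \cong (1-p)M^x$ if and only if $x$ contains an infinite branch. So the construction also proves directly that isomorphism of injective von Neumann algebras is not Borel. It does not reprove the theorem of \cite{ST09} on II$_1$ factors, which Theorem \ref{thm.main} does not require.
\end{remark}

\end{document}
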